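# Concave Minimization in Time Polynomial in the Number of Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A concave function attains its minimum over a polytope at a vertex. We ask whether the minimum can be found in time polynomial in the number $K$ of vertices, in arbitrary dimension. Listing the vertices does not achieve this. No output-polynomial listing algorithm is known for polytopes, the task is NP-hard for polyhedra, and it takes exponentially many calls to a linear optimization oracle.

We show that for the standard objectives, optimization is easier than enumeration. A randomized algorithm that uses only a linear optimization oracle maximizes any convex quadratic exactly, in time polynomial in $K$ and the input size. The same algorithm handles fixed charges, concave powers, logarithms, entropy and convex powers of exponent at most two, at a cost polynomial in the number of bits of accuracy. For arbitrary separable nondecreasing concave costs we give a polynomial-time approximation scheme.

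Oracle lower bounds show where these results end. Exponent two is the exact threshold for powers, and general separable costs admit no fully polynomial scheme.

## 1 Introduction

Minimizing a concave function over a polyhedron, or equivalently maximizing a convex one, is a basic problem of global optimization. It models economies of scale and fixed charges, and it includes finding the point of a polytope farthest from the origin. This special case is already NP-hard [FO85, BGKL90], and W[1]-hard in the dimension [KKW13]. An optimum always lies at a vertex, and the hardness reductions use polytopes with very many vertices. They say nothing about polyhedra with few vertices.

The obvious method for such polyhedra is to list the vertices and compare them. Listing takes output-polynomial time for simple polytopes [AF92], for 0/1 polytopes [BL98], and when the edge directions are given [EFG14]. For general polytopes no such algorithm is known, and finding one is the first problem in the survey of Kaibel and Pfetsch [KP03]. For unbounded polyhedra none exists unless P = NP [KBBEG08]. Degeneracy is responsible for these difficulties: a polyhedron with few vertices can have exponentially many bases and faces.

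Methods that avoid a full listing have other costs. The algorithm of Onn and Rothblum [OR04] is exponential in the rank of the objective. Bhattacharyya, Kannan and Kumar [BKK23] approximate a $K$-vertex polytope in $\mathbb R^n$ to within $\delta$ times its diameter, but they use $(nK)^{\mathrm{poly}(1/\delta)}$ linear optimizations.

The closest exact result is due to Ezra, Feldman, Molina and Schlesinger [EFMS26]. They find a minimum-weight edge of a hidden hypergraph deterministically, with a number of containment queries polynomial in the number of edges. Applied to the supports of the vertices, this minimizes a pure fixed-charge cost. It does not apply to objectives that depend on the values of the coordinates, such as the Euclidean norm. This leaves the following question.

> *Which concave functions can be minimized in time polynomial in the number of vertices?*

We regard this as the optimization counterpart of the problem in [KP03], although we know of no earlier explicit statement of it. We answer it for convex quadratics, for $\ell_p$ norms and for separable costs. We do not resolve vertex enumeration itself.

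### 1.1 Our Framework

We access the polyhedron only through linear optimization and keep a list of the vertices found so far. Suppose that an unknown vertex $x^*$ is better than all listed ones. Any linear objective that prefers $x^*$ to every listed vertex forces the oracle to return something new. The new vertex need not be good, but the list can grow at most $K$ times.

It therefore suffices to generate such an objective with inverse-polynomial probability, knowing only the list. This outer loop is the one used for hypergraphs in [EFMS26]. Our contribution is the way the objectives are generated.

### 1.2 Our Results

All algorithms are randomized, and none needs to know $K$.

**Quadratics, Powers and Fixed Charges (Exact Optimization).** Our main result covers the most common objectives and their nonnegative combinations.

> **Theorem 1** (Polynomial-time optimization; Theorem 3.5). Over a polytope with $K$ vertices, a convex quadratic can be maximized exactly in time polynomial in $K$ and the input size. Sums of fixed charges, concave powers, logarithms, entropies and negated powers of exponent in $[1,2]$, applied to nonnegative affine forms, can be minimized to $b$ bits in time polynomial in $K$, $b$ and the input size.

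For nondecreasing costs the polyhedron may be unbounded. In that setting, optimization is polynomial although enumeration is NP-hard.

**Well-Conditioned Functions (Exact Optimization).** A curvature bound can replace an explicit formula.

> **Theorem 2** (Bounded condition number; Theorem 3.8). A smooth, strongly convex function with condition number $\kappa$ can be maximized exactly over a polytope in time polynomial in $(2K)^{\kappa^2}$ and the input size.

**General Separable Costs (An Approximation Scheme).** Costs with kinks fall outside both theorems, but they can be approximated.

> **Theorem 3** (PTAS; Theorem 4.1). A sum of nonnegative, nondecreasing, concave functions of nonnegative affine forms can be minimized within a factor $1+\varepsilon$ in time polynomial in $(2K)^{1/\varepsilon^2}$ and the input size.

**Lower Bounds (The Threshold at Exponent Two).** These restrictions cannot be dropped in the oracle model.

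> **Theorem 4** (Oracle lower bounds; Theorem 5.1). On polytopes with $O(n)$ vertices, $2^{n^{\Omega(1)}}$ queries are needed to maximize the $\ell_p$ norm for fixed $p\in[1,\infty)\setminus\{2\}$. For $p>2$ this holds even in the nonnegative orthant. The scheme of Theorem 3 cannot be made fully polynomial.

| Objective | Arbitrary polytopes | Nonnegative polytopes |
|---|---|---|
| minimize $\sum_i x_i^p$, $0<p<1$ | not applicable | polynomial |
| maximize $\lVert x\rVert_p$, $1\le p<2$ | query-hard | polynomial |
| maximize $\lVert x\rVert_2$ | polynomial | polynomial |
| maximize $\lVert x\rVert_p$, $2<p<\infty$ | query-hard | query-hard |
| minimize a nondecreasing separable concave cost | not applicable | PTAS, no FPTAS |

*Table 1: Complexity in terms of the number of vertices and the input size.*

### 1.3 Our Techniques

**Sums of Exponentials (Imitating the Unknown Vertex).** Theorem 1 reduces to maximizing a sum of exponentials of affine forms. We attach to each vertex a random linear objective with independent Poisson coefficients. The objective attached to the optimum $x^*$ eventually prefers $x^*$ to the whole list, but we cannot sample it.

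The key fact is a likelihood comparison. On any outcome where a worse vertex $v$ ties or beats $x^*$, that outcome is at least as likely under $v$ as under $x^*$. The listed vertices can therefore imitate $x^*$ on every outcome where $x^*$ has not yet won. At a suitable Poisson intensity, a noticeable fraction of these outcomes are one coefficient away from a win. We find that coefficient by a line search.

**Well-Conditioned Functions (A Nearest Reference).** We add Gaussian noise to the gradient at the listed vertex nearest to $x^*$. Using a nearest known solution as a reference appears in [EFMS26]. It also appears in the zooming lemma of Black, Roy and Soriano [BRS26] for the reconstruction problem of Prabhu and Woodruff [PW24].

**Lower Bounds (A Hidden Vertex).** We add one random vertex with a much better value to a fixed polytope. The fixed vertices are placed so that any given linear objective selects the new one with exponentially small probability.

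## 2 Model and Preliminaries

Let $P\subseteq\mathbb R^n$ be a nonempty pointed rational polyhedron with $K$ vertices. The input includes a bound $L$ on the encoding length of every vertex. The *input size* is $n+L$ plus the encoding length of the objective.

**Oracle Access.** A *query* is a rational vector $y$ such that $\langle y,\cdot\rangle$ is bounded above on $P$. The oracle returns a vertex maximizing $\langle y,\cdot\rangle$, breaking ties arbitrarily. When $P$ is given by inequalities, linear programming implements the oracle in polynomial time. Our algorithms succeed with probability at least $2/3$, which repetition amplifies.

**Exposing Queries.** A query $y$ *exposes* a vertex $x^*$ over a list $V$ if $\langle y,x^*\rangle>\langle y,v\rangle$ for every $v\in V$. The answer to such a query lies outside $V$.

In each application, some vertices are *acceptable* outputs. A *trial* is a randomized procedure that receives a nonempty list of vertices and makes queries.

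**Lemma 2.1.** *Suppose that on every list of $k$ vertices that contains a given initial vertex but no acceptable vertex, a trial finds a new vertex with probability at least $\pi_k$. Then at most $\sum_{k\le K}\lceil \pi_k^{-1}\ln(6k^2)\rceil$ trials produce a list that contains an acceptable vertex with probability at least $2/3$.*

*Proof.* Start from the initial vertex. When the list has size $k$, run $\lceil\pi_k^{-1}\ln(6k^2)\rceil$ independent trials. If they find a new vertex, add it and continue. Otherwise stop. The list never exceeds $K$ vertices. The probability of stopping at size $k$ without an acceptable vertex is at most $1/(6k^2)$, and these bounds sum to less than $1/3$. ∎

## 3 Exact Optimization

Section 3.1 gives the main algorithm, and Section 3.2 reduces the objectives of Theorem 1 to it. Section 3.3 treats well-conditioned functions.

### 3.1 Sums of Exponentials

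Consider a function with rational data of the form

$$\psi(x)=\langle c,x\rangle+\sum_{j=1}^M\lambda_j(x),\qquad \lambda_j(x)=w_j\,e^{\langle a_j,x\rangle+b_j},\qquad w_j>0,\quad M\ge1 .$$

Assume that $\langle c,\cdot\rangle$ and every $\langle a_j,\cdot\rangle$ are bounded above on $P$. Assume also that we are given $B\ge1$ with $\sum_j\lambda_j(v)\le B$ at every vertex $v$.

**Theorem 3.1.** *For $\varepsilon\in(0,1)$, a randomized algorithm finds a list of vertices, one of which is within $\varepsilon$ of the maximum of $\psi$ over all vertices. It makes $O\big(K^4M\log(2BK/\varepsilon)\log(2K)\big)$ queries and runs in time polynomial in $K$, $\log B$, $\log(1/\varepsilon)$ and the input size.*

We first define the random objectives. For a vertex $x$ and $t>0$, let $\mathcal D_{x,t}$ be the law of a vector $N\in\mathbb Z_{\ge0}^M$ whose coordinates are independent Poisson variables with means $t\lambda_j(x)$. Set

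$$y_t(N)=tc+\sum_{j=1}^M N_ja_j .$$

This is always a valid query.

The initial vertex of the list is the answer to the query $c$. For the next three lemmas, fix a list $V$ of $k$ vertices containing it, and a vertex $x^*$ with

$$\psi(x^*)\ge\psi(v)+\varepsilon\qquad\text{for all } v\in V .$$

We say that $v$ *blocks* $N$ at intensity $t$ if $\langle y_t(N),v-x^*\rangle\ge0$. Let $\mathcal B_t$ be the set of vectors blocked by some $v\in V$. Thus $y_t(N)$ exposes $x^*$ exactly when $N\notin\mathcal B_t$.

The first lemma shows that the list can imitate $x^*$ on blocked outcomes.

**Lemma 3.2.** *For every $t>0$ and every $E\subseteq\mathcal B_t$,*

$$\mathcal D_{x^*,t}(E)\le e^{-t\varepsilon}\sum_{v\in V}\mathcal D_{v,t}(E).$$

*Proof.* For every vertex $v$ and every $N$,

$$\frac{\mathcal D_{v,t}(N)}{\mathcal D_{x^*,t}(N)}
=\prod_{j=1}^M\left(\frac{\lambda_j(v)}{\lambda_j(x^*)}\right)^{N_j}e^{-t(\lambda_j(v)-\lambda_j(x^*))}
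=\exp\Big(\langle y_t(N),v-x^*\rangle+t\big(\psi(x^*)-\psi(v)\big)\Big).$$

If $v\in V$ blocks $N$, this ratio is at least $e^{t\varepsilon}$. Summing over $N\in E$ proves the claim. ∎

Next we find an intensity at which blocked and unblocked outcomes both have noticeable probability. Write $q(t)=\mathcal D_{x^*,t}(\mathcal B_t)$, and let $\mathcal T$ be the set of integer powers of two in $[1/(4B),\,4k/\varepsilon]$.

**Lemma 3.3.** *Some $t\in\mathcal T$ satisfies $1/(4k)\le q(t)\le1/2$.*

*Proof.* The smallest $t\in\mathcal T$ is at most $1/(2B)$. At this intensity $N=0$ has probability at least $e^{-1/2}>1/2$. The initial vertex blocks $N=0$, so $q(t)>1/2$.

The largest $t\in\mathcal T$ is at least $2k/\varepsilon$. There, Lemma 3.2 gives $q(t)\le ke^{-2k}\le1/2$. Hence some $t\in\mathcal T$ satisfies $q(t)\le1/2<q(t/2)$.

Partition $\mathcal B_{t/2}$ into $k$ classes according to the first listed vertex that blocks. Draw $N'$ and $N''$ independently from $\mathcal D_{x^*,t/2}$. Then $N'+N''$ has law $\mathcal D_{x^*,t}$, and

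$$y_t(N'+N'')=y_{t/2}(N')+y_{t/2}(N'').$$

If $N'$ and $N''$ lie in the same class, the vertex of that class blocks their sum. By Cauchy–Schwarz, this happens with probability at least $q(t/2)^2/k\ge1/(4k)$. ∎

Let $E_{j,t}$ be the set of $N\in\mathcal B_t$ that can be moved out of $\mathcal B_t$ by replacing $N_j$ with another nonnegative integer. The next lemma uses the hybrid argument behind the Efron–Stein inequality.

**Lemma 3.4.** *Some $t\in\mathcal T$ satisfies*

$$\sum_{v\in V}\sum_{j=1}^M\mathcal D_{v,t}(E_{j,t})\ge\frac1{8k}.$$

*Proof.* Take $t$ from Lemma 3.3, and draw $N$ and $N'$ independently from $\mathcal D_{x^*,t}$. With probability $q(t)(1-q(t))\ge1/(8k)$, the vector $N$ is blocked and $N'$ is not.

For $0\le j\le M$, let $Z^j=(N'_1,\dots,N'_j,N_{j+1},\dots,N_M)$. On the event above there is a $j$ for which $Z^{j-1}$ is blocked and $Z^j$ is not, and then $Z^{j-1}\in E_{j,t}$. Every $Z^{j-1}$ has law $\mathcal D_{x^*,t}$, so a union bound gives

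$$\sum_{j=1}^M\mathcal D_{x^*,t}(E_{j,t})\ge\frac1{8k}.$$

Since $E_{j,t}\subseteq\mathcal B_t$, applying Lemma 3.2 to each term completes the proof. ∎

The trial samples an objective from a listed vertex and then varies one coefficient. The last step is a parametric search in the manner of Eisner and Severance [ES76].

> **Algorithm 1: One trial on the list $V$.**
> 1. Choose $v\in V$, $j\in[M]$ and $t\in\mathcal T$ independently and uniformly. Draw $N\sim\mathcal D_{v,t}$.
> 2. For $s\ge0$, let $y(s)=tc+\sum_{i\ne j}N_ia_i+sa_j$.
> 3. Compute the breakpoints of the function $s\mapsto\max_{u\in V}\langle y(s),u\rangle$ on $(0,\infty)$.
> 4. Query $y(0)$, the vector $y(s)$ at every breakpoint, and $a_j$.

We can now prove the theorem.

*Proof of Theorem 3.1.* Let $x^*$ maximize $\psi$ over the vertices, and call $v$ acceptable if $\psi(v)>\psi(x^*)-\varepsilon$. Suppose that $V$ contains no acceptable vertex. By Lemma 3.4, Algorithm 1 draws $N\in E_{j,t}$ with probability at least $1/(8k^2M|\mathcal T|)$.

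On this event, the piecewise linear function

$$h(s)=\langle y(s),x^*\rangle-\max_{u\in V}\langle y(s),u\rangle$$

is positive at some $s\ge0$. If its final slope is positive, then $a_j$ exposes $x^*$. Otherwise $h$ attains its maximum at $0$ or at a breakpoint, and the query made there exposes $x^*$. In both cases the trial finds a new vertex. There are at most $k-1$ breakpoints, so the trial makes at most $k+1$ queries.

By Appendix A.2, we can sample $N$ in polynomial time within total variation distance $1/(16k^2M|\mathcal T|)$. Lemma 2.1 therefore applies with $\pi_k=1/(16k^2M|\mathcal T|)$. Since $|\mathcal T|=O(\log(2Bk/\varepsilon))$, the stated bounds follow. ∎

### 3.2 Quadratics, Powers and Fixed Charges

We now consider costs of the form

$$f(x)=-Q(x)+\sum_j w_j\,g_j(\ell_j(x)).\tag{1}$$

Here $Q$ is a convex quadratic, $w_j>0$, and each $\ell_j$ is an affine form that is nonnegative on $P$. All data are rational. Each $g_j$ is one of

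$$\mathbf 1[z>0],\qquad z^p\ \ (0<p\le1),\qquad \ln z,\qquad -z\ln z,\qquad -z^p\ \ (1\le p\le2).$$

The exponents come from a fixed finite set of rationals. If $g_j=\ln z$, we require $\ell_j>0$ on $P$. If $P$ is unbounded, we require that $Q=0$ and that every $g_j$ is of one of the first three types. Under these conditions, $f$ is concave and attains its minimum at a vertex.

**Theorem 3.5.** *For a cost of the form (1) and $\varepsilon\in(0,1)$, a randomized algorithm finds a vertex within $\varepsilon$ of the minimum in time polynomial in $K$, $\log(1/\varepsilon)$ and the input size. If $f$ is a concave quadratic plus fixed charges, it finds an exact minimizer in time polynomial in $K$ and the input size.*

The reduction uses short exponential sums with positive coefficients, obtained by the quadrature method of Beylkin and Monzón [BM10]. The following lemma is proved in Appendix A.1.

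**Lemma 3.6.** *Let $h$ be one of $-\mathbf 1[z>0]$, $-z^p$ with $0<p<1$, $-\ln z$, $z\ln z$, or $z^p$ with $1<p<2$. Given an integer $b\ge1$, one can compute in time $\mathrm{poly}(b)$ a function*

$$G(z)=\alpha+\gamma z+\sum_i u_i\,e^{-s_i(z+\eta)}$$

*with rational coefficients, $u_i,s_i>0$ and $\eta\ge0$, such that $|G-h|\le2^{-b}$ on $[2^{-b},2^b]$. The bound also holds at $z=0$ unless $h=-\ln z$. For the first three functions, $\gamma=0$.*

*Proof of Theorem 3.5.* Move the terms with exponent $2$ into $Q$, and keep the terms with exponent $1$ as linear terms. At a vertex, each $\ell_j$ is a rational of polynomial length. We can therefore choose a polynomially bounded $b$ such that all these values lie in $\{0\}\cup[2^{-b},2^b]$ and $2^{-b}\sum_jw_j\le\varepsilon/8$. Replace each remaining $-g_j$ by its approximation from Lemma 3.6.

A rational $LDL^{\mathsf T}$ factorization writes $Q$ as an affine function plus $\sum_i d_i\langle r_i,x\rangle^2$, with every $d_i>0$. For $\theta>0$ and $|\theta z|\le1$,

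$$\left|\frac{e^{\theta z}+e^{-\theta z}-2}{\theta^2}-z^2\right|\le\theta^2z^4 .$$

Substitute this approximation for each square. For a suitable $\theta$ of polynomial encoding length, the total error at every vertex is at most $\varepsilon/8$.

Up to an additive constant, we obtain a function $\psi$ as in Section 3.1 that is within $\varepsilon/4$ of $-f$ at every vertex. (If no exponentials occur, the problem is linear and one query solves it.) All exponents are at most $1$ at the vertices, so $\log B$ is polynomial. If $P$ is unbounded, then $c$ and the $a_j$ are nonnegative combinations of the linear parts of the forms $-\ell_j$, and so they are bounded above on $P$.

Theorem 3.1 with accuracy $\varepsilon/4$ gives a list containing a vertex within $3\varepsilon/4$ of the minimum of $f$. Evaluate $f$ on the list to within $\varepsilon/8$ and return the best vertex.

Finally, for a quadratic plus fixed charges, the values at the vertices are rationals of polynomial length. Distinct values differ by at least $2^{-\mathrm{poly}}$, so a smaller $\varepsilon$ gives an exact minimizer. ∎

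The quadratic case gives output-sensitive algorithms for classical problems that are NP-hard or coNP-hard in general [FO85, BGKL90].

**Corollary 3.7.** *For a polytope given by inequalities, its squared Euclidean diameter and its containment in a given ellipsoid can be determined in randomized time polynomial in the input size and the number of vertices. For a polytope given by its vertices, the facet nearest to a given interior point can be found in randomized time polynomial in the input size and the number of facets.*

*Proof.* For the diameter, maximize $\|x-x'\|_2^2$ over $P\times P$, which has $K^2$ vertices. For containment, maximize the quadratic that defines the ellipsoid. For the last claim, translate the point to the origin. The vertices of the polar polytope correspond to the facets, and the norm of each is the reciprocal of the distance to the facet's hyperplane. Maximize the squared norm over the polar. ∎

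### 3.3 Well-Conditioned Functions

Let $P$ be a polytope, and let $\psi$ be $\mu$-strongly convex with a $\kappa\mu$-Lipschitz gradient. We are given $\mu$ and $\kappa$. We can also evaluate $\psi$ and $\nabla\psi$ at the vertices, where they are rationals of length at most $L$.

**Theorem 3.8.** *A randomized algorithm finds a maximizer of $\psi$ over $P$ in time polynomial in $(2K)^{\kappa^2}$ and the input size.*

*Proof.* Suppose that a list $V$ of size $k$ contains no maximizer, and let $x^*$ be a maximizing vertex. Write $d_v=\|x^*-v\|_2$, and let $u\in V$ attain $\rho=\min_{v\in V}d_v>0$. Strong convexity and $\psi(v)\le\psi(x^*)$ give

$$\langle\nabla\psi(x^*),x^*-v\rangle\ge\mu d_v^2/2\qquad\text{for all }v\in V.$$

Let $W$ be the set of $y$ with $\langle y,x^*-v\rangle\ge\mu d_v^2/4$ for all $v\in V$. Put $\sigma_0=\mu\rho/\sqrt{32\ln(2k)}$, and let $\sigma$ be a power of two in $[\sigma_0/2,\sigma_0]$. For a vertex $x$, let $\mathcal G_x$ be the Gaussian law with mean $\nabla\psi(x)$ and covariance $\sigma^2I$.

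Under $\mathcal G_{x^*}$, the constraint for $v$ fails with probability at most $\exp(-\mu^2d_v^2/(32\sigma^2))\le1/(2k)$. Hence $\mathcal G_{x^*}(W)\ge1/2$.

The likelihood ratio $d\mathcal G_{x^*}/d\mathcal G_u$ has second moment $e^{s^2}$ under $\mathcal G_u$, where

$$s^2=\frac{\|\nabla\psi(x^*)-\nabla\psi(u)\|_2^2}{\sigma^2}\le\frac{\kappa^2\mu^2\rho^2}{\sigma^2}\le128\kappa^2\ln(2k).$$

By Cauchy–Schwarz,

$$\mathcal G_u(W)\ge e^{-s^2}\,\mathcal G_{x^*}(W)^2\ge\tfrac14(2k)^{-128\kappa^2}.$$

Every vector within distance $\mu\rho/8$ of $W$ exposes $x^*$, so it suffices to sample with polynomially many bits of precision. Since $\rho$ lies between $2^{-O(L)}$ and $2^{O(L)}$, there are polynomially many candidates for $\sigma$. A trial guesses $u$ and $\sigma$ uniformly and queries a sample from $\mathcal G_u$. Lemma 2.1 completes the proof. ∎

## 4 An Approximation Scheme for Separable Costs

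Let $f(x)=\sum_jg_j(\ell_j(x))$, where the $\ell_j$ are rational affine forms that are nonnegative on $P$. Each $g_j:[0,\infty)\to[0,\infty)$ is nondecreasing and concave, and can be evaluated exactly in polynomial time on rational arguments. The polyhedron may be unbounded.

**Theorem 4.1.** *For $\varepsilon\in(0,1)$, a randomized algorithm finds a vertex $v$ with $f(v)\le(1+\varepsilon)\min_Pf$ in time polynomial in $(2K)^{1/\varepsilon^2}$ and the input size.*

*Proof.* We first simplify the costs. At the vertices, every $\ell_j$ lies in $\{0\}\cup[2^{-b},2^b]$ for a polynomially bounded $b$. Interpolate $g_j$ linearly at $0$ and on a geometric grid of ratio $1+\varepsilon$ that covers $[2^{-b},2^b]$. Since $g_j((1+\varepsilon)z)\le(1+\varepsilon)g_j(z)$, this changes the relevant values by a factor of at most $1+\varepsilon$.

The interpolant is a nonnegative constant plus a nonnegative combination of functions $\min\{z,z_i\}$. After rescaling the forms and adjusting $\varepsilon$ by a constant factor, we may assume that

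$$f(x)=\sum_{j=1}^Mw_j\min\{\ell_j(x),1\},\qquad w_j>0 .$$

Let $x^*$ be an optimal vertex and $f^*=f(x^*)$. Start the list with a minimizer of $\sum_j\ell_j$, which is optimal if $f^*=0$. Assume from now on that $f^*>0$, and that every vertex of a list $V$ of size $k$ has cost above $(1+\varepsilon)f^*$.

Put $\tau=12\varepsilon^{-2}\ln(2k)$. A trial guesses a power of two $t$ with $\tau\le tf^*\le2\tau$, among polynomially many candidates. It draws independent Poisson variables $N_j$ with means $tw_j$, and minimizes $\sum_jN_j\ell_j(x)$ over $P$.

Let $U=\{j:\ell_j(x^*)<1\}$. The indices outside $U$ have total weight at most $f^*$. So with probability at least $e^{-2\tau}$ we have $N_j=0$ for all $j\notin U$. Condition on this event, which does not affect the other coordinates.

Fix $v\in V$. For $j\in U$, let $d_j=\min\{\ell_j(v),1\}-\ell_j(x^*)\in[-1,1]$. Then

$$\Delta:=\sum_{j\in U}w_jd_j\ge f(v)-f^*>\varepsilon f^* .$$

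Moreover $d_j^2\le d_j+2\ell_j(x^*)$, which gives

$$\sum_{j\in U}w_jd_j^2\le\Delta+2f^*\le3\Delta/\varepsilon .$$

Take $\theta=\varepsilon/6$ and use $e^{-z}\le1-z+z^2$ for $|z|\le1$. Markov's inequality yields

$$\Pr\Big[\sum_{j\in U}N_jd_j\le0\Big]\le\exp\Big(t\sum_{j\in U}w_j\big(e^{-\theta d_j}-1\big)\Big)\le e^{-t\varepsilon\Delta/12}\le\frac1{2k}.$$

With conditional probability at least $1/2$, we therefore have $\sum_jN_j\ell_j(v)>\sum_jN_j\ell_j(x^*)$ for every $v\in V$, and the oracle returns a new vertex. A trial with the correct $t$ succeeds with probability at least $\frac12(2k)^{-24/\varepsilon^2}$. Sampling as in Appendix A.2 and applying Lemma 2.1 proves the theorem. ∎

## 5 Oracle Lower Bounds

In this section the polytope is accessible only through the oracle, and an approximation algorithm must output a point of the polytope. All instances have $O(n)$ vertices of polynomial encoding length.

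**Theorem 5.1.** *For infinitely many $n$, every randomized algorithm needs $2^{n^{\Omega(1)}}$ queries for each of the following tasks.*

1. *Approximating $\max\|x\|_p$ within a factor $n^{c_p}$ over polytopes in $\mathbb R^n_{\ge0}$, for fixed $2<p<\infty$ and a suitable $c_p>0$.*
2. *Approximating $\max\|x\|_p$ within a factor $n^{c_p}$ over polytopes in $\mathbb R^n$, for fixed $1\le p<2$ and a suitable $c_p>0$.*
3. *Minimizing $\sum_i\min\{x_i,1\}$ within a factor $1+1/n$ over polytopes in $\mathbb R^n_{\ge0}$.*
4. *Listing all vertices.*

All four parts use the same indistinguishability argument.

**Lemma 5.2.** *Let $V_0$ be a finite set, and let $x$ be a random point such that every $y\ne0$ satisfies*

$$\Pr\Big[\langle y,x\rangle\ge\max_{v\in V_0}\langle y,v\rangle\Big]\le\xi .$$

*Suppose that no output is correct for both $P_0=\operatorname{conv}V_0$ and $P_x=\operatorname{conv}(V_0\cup\{x\})$, for any value of $x$. Then an algorithm that succeeds with probability $2/3$ on all these polytopes makes at least $1/(3\xi)$ queries in the worst case.*

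*Proof.* Let each oracle return the lexicographically smallest optimal point, and let it answer the zero query as it answers $e_1$. The oracles for $P_0$ and $P_x$ agree unless the displayed event occurs.

Fix the coins of an algorithm that makes at most $R$ queries, and run it on $P_0$. With probability at least $1-R\xi$ over $x$, the run on $P_x$ is identical. The output on $P_0$ is correct with probability at least $2/3$, so the average success probability on $P_x$ is at most $1/3+R\xi$. ∎

*Proof of Theorem 5.1.* **Part 1.** Let $n$ be a large power of two and put $a=1/2-1/p>0$. Choose powers of two $\delta$ and $b$ with

$$n^{-1/p}\le\delta<2n^{-1/p},\qquad n^{1-a}\le b<2n^{1-a}.$$

Let $V_0$ consist of the points $\delta\mathbf 1+e_i$ for $i\in[n]$, and the points $\delta(\mathbf 1\pm h)$ for the rows $h$ of an $n\times n$ Hadamard matrix. These points are nonnegative and have $\ell_p$ norm at most $4$.

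Split the coordinates into $s=n/b>n^a/2$ blocks of size $b$. Let $S$ contain one independent uniform coordinate from each block, and set

$$r=\lfloor s^{1/(2p)}\rfloor,\qquad x=\delta\mathbf 1+\mathbf 1_S/r .$$

Then $\|x\|_p\ge s^{1/p}/r\ge r=n^{\Omega(1)}$.

Fix $y\ne0$. Orthogonality of the rows gives $\max_h|\langle y,h\rangle|\ge\|y\|_2$. We may therefore scale $y$ so that $\max_{v\in V_0}\langle y,v-\delta\mathbf 1\rangle=1$. After scaling, every $y_i\le1$ and $\|y\|_2\le1/\delta$, so $\|y\|_1\le\sqrt n/\delta\le b$.

The variable $X=\sum_{i\in S}\max\{y_i,0\}$ is a sum of independent $[0,1]$-valued variables, and its mean is at most $\|y\|_1/b\le1$. Hence $\mathbb E\,e^X\le e^{e-1}$. The event in Lemma 5.2 implies $X\ge r$, so the lemma applies with $\xi=e^{2-r}$.

**Parts 2–4.** Let $V_0=\{\pm e_1,\dots,\pm e_n\}$ and $x=\gamma\sigma$, where $\sigma$ is uniform in $\{\pm1\}^n$. For $y\ne0$, Hoeffding's inequality and $\|y\|_2^2\le n\|y\|_\infty^2$ give

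$$\Pr\big[\gamma\langle y,\sigma\rangle\ge\|y\|_\infty\big]\le e^{-1/(2\gamma^2n)}.\tag{2}$$

For Part 2, put $a=(1/p-1/2)/2>0$, and take a power of two $\gamma$ in $[n^{-1/2-a}/2,\,n^{-1/2-a}]$. Points of $P_0$ have $\ell_p$ norm at most $1$, whereas $\|x\|_p\ge n^a/2$. By (2), we may take $\xi=e^{-n^{2a}/2}$.

For Part 3, let $n=m^4$ with $m>4$ and take $\gamma=m^{-3}$. Condition $\sigma$ on having at least $n/2$ negative entries, which at most doubles the bound (2). Translate all points by $\mathbf 1$. The cost is at least $n-1$ on the translate of $P_0$ and at most $n-m/2$ at $\mathbf 1+x$. Since $(1+1/n)(n-m/2)<n-1$, the lemma applies with $\xi=2e^{-\sqrt n/2}$.

For Part 4, take $\gamma=2/n$. Then $x\notin P_0$, so $x$ is a vertex of $P_x$. By (2), we may take $\xi=e^{-n/8}$. ∎

These bounds do not cover polytopes given by inequalities. Even for explicit input, however, some restriction on the objective is necessary.

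**Remark 5.3.** Given a polyhedron $P$ by inequalities and a set $V$ of its vertices, it is NP-hard to decide whether another vertex exists [KBBEG08]. Let $f(x)$ be minus the $\ell_\infty$ distance from $x$ to $\operatorname{conv}V+\operatorname{rec}P$, where $\operatorname{rec}P$ is the recession cone. This function is concave and computable by linear programming. Its minimum over $P$ is attained at a vertex, and it is negative exactly when $V$ is incomplete.

Suppose that an algorithm minimized every such function in time polynomial in $K$ and the input size. We could run it for the time it needs when $K=|V|$, and declare $V$ incomplete if it fails to halt or finds a negative value. This would imply $\mathrm{NP}\subseteq\mathrm{BPP}$.

## Appendix A: Missing Proofs

### A.1 Proof of Lemma 3.6

For $h=-\mathbf 1[z>0]$, take $G(z)=e^{-b2^bz}-1$.

For the other functions, we first approximate $z^{-\beta}$ for a fixed $\beta\in(0,1]$. We use the error bound for the trapezoidal rule [TW14, Theorem 5.1]. Suppose that $F$ is analytic in the strip $|\operatorname{Im}\tau|<a$ and tends to zero uniformly there as $|\tau|\to\infty$. Suppose also that the integral of $|F|$ along every horizontal line in the strip is at most $A$. Then

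$$\Big|\frac1m\sum_{i\in\mathbb Z}F(i/m)-\int_{\mathbb R}F\Big|\le\frac{2A}{e^{2\pi am}-1}.$$

Apply this to $F(\tau)=\exp(\beta\tau-ze^\tau)$ with $a=\pi/3$. Here $\int_{\mathbb R}F=\Gamma(\beta)z^{-\beta}$, and we may take $A=2^\beta\Gamma(\beta)z^{-\beta}$. For $z\ge2^{-m}$, the error is $O(2^me^{-6m})$.

Now truncate the sum to $|i|\le Cm^2$, for a large constant $C=C(\beta)$. The omitted terms satisfy $F(\tau)\le e^{-\beta|\tau|}$, so they contribute $O(e^{-\beta Cm})$. For large $m$ we obtain

$$\Big|z^{-\beta}-\sum_{|i|\le Cm^2}\omega_ie^{-s_iz}\Big|\le2^{-m}\quad\text{for all }z\ge2^{-m},\qquad s_i=e^{i/m},\quad \omega_i=\frac{s_i^\beta}{m\,\Gamma(\beta)} .$$

If $h$ is $-z^p$ or $-\ln z$, then $h'(z)=-Dz^{-\beta}$ for some $D>0$ and $\beta\in(0,1]$. Set

$$H(z)=\alpha+D\sum_i(\omega_i/s_i)\,e^{-s_iz},$$

with $\alpha$ chosen so that $H(1)=h(1)$.

If $h$ is $z\ln z$ or $z^p$ with $1<p<2$, then $h''(z)=Dz^{-\beta}$ for some $D>0$ and $\beta\in(0,1]$. Set

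$$H(z)=\alpha+\gamma z+D\sum_i(\omega_i/s_i^2)\,e^{-s_iz},$$

with $\alpha$ and $\gamma$ chosen so that $H(1)=h(1)$ and $H'(1)=h'(1)$.

In both cases, integration gives $|H-h|=O(2^{2b-m})$ on $[2^{-m},2^b+1]$. Let $G(z)=H(z+2^{-m})$. At every point $z$ named in the lemma,

$$|h(z+2^{-m})-h(z)|\le2^{O(b)-\Omega(m)} .$$

A suitable $m=O(b)$ therefore makes the total error at most $2^{-b-1}$. All coefficients have magnitude at most $2^{O(m)}$ and can be computed to any precision in polynomial time. Rounding them to $O(m)$ bits, keeping the weights and rates positive, adds an error of at most $2^{-b-1}$. ∎

### A.2 Sampling Poisson Variables

Our algorithms need Poisson variables whose means $\lambda$ have polynomially many bits before the binary point. We show how to sample them within total variation distance $O(\eta)$ in time polynomial in $1/\eta$ and that bit length.

First compute $\lambda$ to additive error $\eta$. This is sufficient, because two Poisson laws are at total variation distance at most the difference of their means.

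If $\lambda\le\eta^{-2}$, sum $m=\lceil\eta^{-5}\rceil$ independent Bernoulli variables with mean $\lambda/m$. By Le Cam's inequality, the error is at most $\lambda^2/m\le\eta$.

If $\lambda>\eta^{-2}$, round a normal variable with mean and variance $\lambda$ to the nearest nonnegative integer. A sum of independent Bernoulli variables with variance $\sigma^2$ is within total variation distance $O(1/\sigma)$ of the rounded normal law with the same mean and variance [CGS11, Theorem 7.1]. Passing to the Poisson limit bounds the error by $O(\lambda^{-1/2})=O(\eta)$. Generating the normal variable to additive precision $\eta$ changes its rounded value with probability $O(\eta)$.
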